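\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[comma,round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue,linktocpage]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{asmp}{Assumption}[section]
\newtheorem{rmk}{Remark}[section]

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\SM}{\mathcal{SM}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\tr}{\operatorname{tr}}
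\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\onevar}{1\text{-var}}
\newcommand{\nsig}{\Vert\sigma\Vert_{\op,\infty}}

\title{A short proof of the adapted transport inequality for diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bayraktar and Lim recently showed that the law of a stochastic differential equation (SDE) with Lipschitz, path-dependent coefficients and a bounded, possibly degenerate diffusion matrix satisfies a quadratic transport cost inequality for the semimartingale adapted Wasserstein distance. Most of their argument goes into showing that a coupling is bicausal, which they deduce from a martingale representation theorem for measures of finite relative entropy. We give a short, self-contained proof of the full result, with a smaller constant. Bicausality comes from two elementary facts: a solution can be recomputed from its past and the future increments of the noise, and reweighting the measure by a function of the solution does not alter conditional expectations given the solution.
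\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mu^{\sigma,b}$ be the law of the $n$-dimensional SDE
\begin{equation}\label{eqn:sde}
dZ_t=b(t,Z)\,dt+\sigma(t,Z)\,dB_t,\quad Z_0=0,\quad t\in[0,1],
\end{equation}
where $b$ and $\sigma$ are $K$-Lipschitz functionals of the path and $\sigma$ is bounded. The subject of this note is the inequality
\begin{equation}\label{eqn:BL}
\AW_{sm}^2(\bbP,\mu^{\sigma,b})\le 4\nsig^2\,e^{32K^2}\,\cH(\bbP|\mu^{\sigma,b})\quad\text{for every law $\bbP$ on path space,}
\end{equation}
which is the main theorem of \citet[Theorem 3.2]{BL}. Here, $\cH$ is the relative entropy and $\AW_{sm}$ is the distance of \citet{BBBE}, which compares the drifts and the martingale parts of two semimartingales along \emph{bicausal} couplings. Following \citet{BL}, we call \eqref{eqn:BL} a semimartingale adapted quadratic transport cost inequality (AQTCI).

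Without the causality constraint, and for the $L^2$ or the uniform distance, such inequalities are classical; see \citet{DGW}, \citet{Pal} and \citet{Ust12}. One uses Girsanov's theorem to view $\bbP$ as the law of \eqref{eqn:sde} with an additional drift, solves the unperturbed equation with the same noise, and compares the two processes by Gronwall's inequality. Adapted inequalities were obtained by \citet{Las} and \citet{Fol22} for the Wiener measure, and by \citet{FKLLR} for Brownian motion on Carnot groups.

The additional difficulty in \eqref{eqn:BL} is to show that the Girsanov coupling is bicausal. If $\sigma$ is invertible, a solution of \eqref{eqn:sde} generates the same filtration as its noise, and bicausality can be carried over from Wiener space as in \citet[Section 5]{BL}. For degenerate $\sigma$, the two filtrations may differ. To cover this case, \citet{BL} start from the finite-entropy Girsanov theory of \citet{Leo} and extend the martingale representation theorem of \citet{Ust19} to every $\bbP$ with $\cH(\bbP|\mu^{\sigma,b})<\infty$. This takes up their Appendix A.1 and involves the uniqueness of a perturbed martingale problem and an analysis of purely discontinuous martingales. From it they derive a characterization of bicausal couplings (their Theorem 3.1), which they apply on an extension of the canonical space. We know of no other proof of \eqref{eqn:BL}.

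\subsection{Contributions}

\subsubsection*{A direct proof of bicausality}
We prove the whole of \citet[Theorem 3.2]{BL} in Theorem \ref{thm:main}, with $15K^2$ in place of $32K^2$. The proof takes place on Wiener space. If $X$ is the solution driven by the canonical Brownian motion, we reweight the Wiener measure by $\frac{d\bbP}{d\mu^{\sigma,b}}(X)$. The point is to verify causality for $X$ \emph{before} this change of measure, while $X$ still solves a Lipschitz equation. Two observations suffice.
\begin{enumerate}
\item (Restarting) A solution of \eqref{eqn:sde} is determined by its path up to time $t$ and by the increments of the noise after $t$. Its future therefore carries no further information about anything known at time $t$ (Lemma \ref{lem:restart}).
\item (Reweighting) This property concerns only conditional expectations given the solution, so it survives any change of measure whose density is a function of the solution (Lemma \ref{lem:tilt}).
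\end{enumerate}
We need no martingale representation or uniqueness result under $\bbP$ or $\mu^{\sigma,b}$, no extension of the probability space, and no inverse or pseudoinverse of $\sigma$. Beyond It\^o calculus, we quote only the well-posedness of Lipschitz SDEs, Girsanov's theorem and It\^o's representation theorem for Brownian motion. We do not reprove the characterization of all bicausal couplings in \citet[Theorem 3.1]{BL}; the inequality does not require it.

\subsubsection*{Relation to earlier arguments}
The ingredients are classical, and what we add is their use in place of the representation theorem. Lifting the density to the space of the noise and coupling through Girsanov's theorem is the method of \citet[Lemma 2.1 and Section 5]{DGW}. The drift is that of \citet{Fol86}, and the last step of our proof is the usual Gronwall estimate, arranged as in \citet{BL}. The property in Lemma \ref{lem:restart} is a form of the H-hypothesis of \citet{BY}, and our proof of it is the textbook argument for the Markov property. Bicausality for two SDEs driven by Brownian motions of a common filtration is known from \citet[Proposition 2.2]{BKR} and \citet[Theorem 3.2]{CL}. For equivalent measures, Lemma \ref{lem:tilt} goes back to Jeulin and Yor; see the account in \citet[Section 9]{Nik}.

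\subsubsection*{Outline}
Section \ref{section:prelim} fixes the setting. Section \ref{section:main} contains the two lemmas and the proof of the theorem. Appendix \ref{appendix:drift} includes, for completeness, a proof of F\"ollmer's entropy bound.

\section{Preliminaries}\label{section:prelim}

\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm of vectors and the Frobenius norm of matrices, and $|\cdot|_{\op}$ for the operator norm. The path space is $\cW^n:=\{\omega\in C([0,1],\bbR^n):\omega_0=0\}$, with right-continuous canonical filtration $(\cF_t)$ and set of Borel probability measures $\cP(\cW^n)$. We put $|\omega|_{[0,t]}:=\sup_{s\le t}|\omega_s|$ and $|\omega|_\infty:=|\omega|_{[0,1]}$. The relative entropy $\cH(\bbP|\bbP')$ equals $\bbE^{\bbP}\log\frac{d\bbP}{d\bbP'}$ if $\bbP\ll\bbP'$, and $+\infty$ otherwise.

A \emph{stochastic basis} $(\Omega,(\cG_t)_{t\in[0,1]},\bbQ)$ has a right-continuous filtration containing the null sets. After an absolutely continuous change of measure, we add the new null sets to the filtration. By the \emph{own filtration} of a process, we mean the usual augmentation of its natural filtration.

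\subsection{Adapted Wasserstein distance}

Let $\pi$ be a coupling of $\bbP,\bbP'\in\cP(\cW^n)$, and let $\theta_\pi$ be its disintegration with respect to the first coordinate. Then $\pi$ is \emph{causal} if, for all $t\in[0,1]$ and $A\in\cF_t$, the function $\theta_\pi(A)$ is $\bbP$-a.s.\ equal to an $\cF_t$-measurable one. It is \emph{bicausal} if it is also causal with the coordinates exchanged.

The class $\SM_2(\cW^n)$ consists of the laws $\bbP$ under which the canonical process is a semimartingale in its own filtration, with finite variation part $V^{\bbP}$ and local martingale part $M^{\bbP}$ such that $V^\bbP$ and $[M^\bbP]$ are absolutely continuous and $\bbE^{\bbP}\big(|V^\bbP|_{\onevar}^2+\tr[M^\bbP]_1\big)<\infty$. For $\bbP,\bbP'$ in this class,
\begin{equation}\label{eqn:AW}
\AW_{sm}^2(\bbP,\bbP'):=\inf\,\bbE\Big(|V^{\bbP}(X)-V^{\bbP'}(Y)|_{\onevar}^2+\tr\big[M^{\bbP}(X)-M^{\bbP'}(Y)\big]_1\Big),
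\end{equation}
where the infimum runs over pairs $(X,Y)$ whose law is a bicausal coupling of $\bbP$ and $\bbP'$. For other pairs of laws, the distance is $+\infty$.

\subsection{The equation}

The following hypotheses are in force throughout.

\begin{asmp}\label{asmp:coeff}
The coefficients $b:[0,1]\times\cW^n\to\bbR^n$ and $\sigma:[0,1]\times\cW^n\to\bbR^{n\times n}$ are $(\cF_t)$-progressively measurable, $\beta:=\int_0^1|b(t,0)|\,dt$ and $\nsig:=\sup_{t,\omega}|\sigma(t,\omega)|_{\op}$ are finite, $\sigma\not\equiv0$, and for some $K>0$ and all $t,\omega,\omega'$,
\begin{equation}\label{eqn:lip}
\max\{|b(t,\omega)-b(t,\omega')|,\ |\sigma(t,\omega)-\sigma(t,\omega')|\}\le K|\omega-\omega'|_\infty.
\end{equation}
\end{asmp}

An $\cF_t$-measurable function takes the same value at $\omega$ and at $\omega_{\cdot\wedge s}$ for $s>t$. Letting $s\downarrow t$ and using \eqref{eqn:lip}, we see that $b(t,\omega)$ and $\sigma(t,\omega)$ depend only on $\omega_{\cdot\wedge t}$. Hence, \eqref{eqn:lip} holds with $|\omega-\omega'|_{[0,t]}$ on the right.

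On any stochastic basis carrying an $n$-dimensional $(\cG_t)$-Brownian motion $B$, equation \eqref{eqn:sde} has a unique continuous adapted solution, whose law $\mu^{\sigma,b}$ does not depend on the basis. This is \citet[Theorems IX.2.1 and IX.1.7]{RY}, applied to $Z-\int_0^\cdot b(s,0)\,ds$.

All the integrability we need comes from one deterministic bound. If $z,w\in\cW^n$ satisfy $z=\int_0^\cdot b(s,z)\,ds+w$, then $|z|_{[0,t]}\le\beta+|w|_\infty+K\int_0^t|z|_{[0,s]}\,ds$, so Gronwall's inequality gives
\begin{equation}\label{eqn:apriori}
|z|_\infty\le e^K(\beta+|w|_\infty),\qquad\int_0^1|b(s,z)|\,ds\le\beta+Ke^K(\beta+|w|_\infty).
\end{equation}
In particular, as $\sigma$ is bounded, Doob's inequality shows that $\bbE|Z|_\infty^2<\infty$ for every solution $Z$ of \eqref{eqn:sde}.

\section{Adapted QTCI for diffusions}\label{section:main}

\subsection{Bicausality by restarting and reweighting}

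\begin{defn}
A $\cW^n$-valued adapted process $Z$ on a stochastic basis $(\Omega,(\cG_t),\bbQ)$ is \emph{immersed under $\bbQ$} if
\begin{equation}\label{eqn:immersed}
\bbE^\bbQ(\xi\,|\,Z)=\bbE^\bbQ(\xi\,|\,Z_{\cdot\wedge t})\quad\text{for all $t\in[0,1]$ and all bounded $\cG_t$-measurable $\xi$.}
\end{equation}
\end{defn}

\begin{rmk}\label{rmk:bicausal}
If $X$ and $Y$ are immersed on the same basis, then $\pi:=\Law(X,Y)$ is bicausal. Indeed, for $A\in\cF_t$, the event $\{Y\in A\}$ lies in $\cG_t$ by right-continuity. So \eqref{eqn:immersed} shows that $\theta_\pi(A)(X)=\bbQ(Y\in A\,|\,X)$ is a.s.\ a Borel function of $X_{\cdot\wedge t}$. The same holds with $X$ and $Y$ exchanged.
\end{rmk}

\begin{lem}[Restarting]\label{lem:restart}
On any stochastic basis with a $(\cG_t)$-Brownian motion $B$, the solution $Z$ of \eqref{eqn:sde} is immersed.
\end{lem}

\begin{proof}
Fix $t$. For $s\ge t$, let $\cK_s$ be generated by $Z_{\cdot\wedge t}$, the increments $(B_r-B_t)_{r\in[t,s]}$ and the null sets. We run Picard's iteration from time $t$: put $Z^0:=Z_{\cdot\wedge t}$, and let $Z^{k+1}$ agree with $Z$ on $[0,t]$ and be given by
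\[
Z^{k+1}_s:=Z_t+\int_t^sb(r,Z^k)\,dr+\int_t^s\sigma(r,Z^k)\,dB_r,\quad s\in[t,1].
\]
By induction, $Z^k_{\cdot\wedge s}$ is $\cK_s$-measurable for all $s\ge t$, since the It\^o integral is a limit of integrals of $(\cK_r)$-simple processes. By \eqref{eqn:lip} and the inequalities of Cauchy--Schwarz and Doob, $e_k(s):=\bbE|Z^k-Z|_{[0,s]}^2$ satisfies $e_{k+1}(s)\le10K^2\int_0^se_k(r)\,dr$. As $e_0(1)<\infty$, we get $e_k(1)\le(10K^2)^ke_0(1)/k!\to0$. Hence, $Z$ is $\cK_1$-measurable.

Now let $\xi$ be bounded and $\cG_t$-measurable. The increments of $B$ after $t$ are independent of the pair $(\xi,Z_{\cdot\wedge t})$, so $\bbE(\xi\,|\,\cK_1)=\bbE(\xi\,|\,Z_{\cdot\wedge t})$. Conditioning both sides on $Z$ gives \eqref{eqn:immersed}.
\end{proof}

\begin{lem}[Reweighting]\label{lem:tilt}
Let $Z$ be immersed under $\bbQ$, and let $d\bbQ':=\rho(Z)\,d\bbQ$, where $\rho\ge0$ is Borel and $\bbE^\bbQ\rho(Z)=1$. Then $Z$ is immersed under $\bbQ'$, and
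\begin{equation}\label{eqn:density}
\bbE^\bbQ(\rho(Z)\,|\,\cG_t)=\bbE^\bbQ(\rho(Z)\,|\,Z_{\cdot\wedge t})\quad\text{for all }t\in[0,1].
\end{equation}
\end{lem}

\begin{rmk}
It matters that the density is a function of $Z$. Take $n=2$ and $Z=(B^1,0)$, and reweight by $1+\sgn(B^2_{1/2})\sgn(B^1_1-B^1_{1/2})$. The law of $Z$ is unchanged, but the $\cG_{1/2}$-measurable variable $\sgn(B^2_{1/2})$ now equals $\sgn(B^1_1-B^1_{1/2})$ a.s., so \eqref{eqn:immersed} fails.
\end{rmk}

\begin{proof}
Let $\xi$ be bounded and $\cG_t$-measurable; adding $\bbQ'$-null sets to $\cG_t$ changes such variables only on $\bbQ'$-null sets. Put $\eta:=\bbE^\bbQ(\xi\,|\,Z_{\cdot\wedge t})$. By \eqref{eqn:immersed}, for every bounded Borel $f$,
\[
\bbE^\bbQ\big(\xi f(Z)\rho(Z)\big)=\bbE^\bbQ\big(\eta f(Z)\rho(Z)\big).
\]
This says that $\bbE^{\bbQ'}(\xi\,|\,Z)=\eta$, a function of $Z_{\cdot\wedge t}$, which is the first claim. For $f=1$, the right side equals $\bbE^\bbQ\big(\xi\,\bbE^\bbQ(\rho(Z)\,|\,Z_{\cdot\wedge t})\big)$, which gives \eqref{eqn:density}.
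\end{proof}

\subsection{Adapted QTCI}

\begin{thm}\label{thm:main}
Under Assumption \ref{asmp:coeff}, every $\bbP\in\cP(\cW^n)$ with $\cH(\bbP|\mu^{\sigma,b})<\infty$ belongs to $\SM_2(\cW^n)$; in particular, $\mu^{\sigma,b}$ does. Moreover, for all $\bbP\in\cP(\cW^n)$,
\begin{equation}\label{eqn:main}
\AW_{sm}^2(\bbP,\mu^{\sigma,b})\le4\nsig^2\,e^{15K^2}\,\cH(\bbP|\mu^{\sigma,b}).
\end{equation}
\end{thm}

\begin{proof}
Write $\mu:=\mu^{\sigma,b}$. We may assume that $H:=\cH(\bbP|\mu)<\infty$. Let $\rho:=d\bbP/d\mu$.

\smallskip\noindent\emph{Step 1: the coupling.}
Let $W$ be the canonical process under the Wiener measure $\bbW$ on $\cW^n$, let $(\cG_t)$ be its own filtration, and let $X$ solve \eqref{eqn:sde} driven by $W$. Define
\[
d\bbQ:=\rho(X)\,d\bbW,\qquad D_t:=\bbE^\bbW(\rho(X)\,|\,\cG_t).
\]
Since $X$ has law $\mu$ under $\bbW$, it has law $\bbP$ under $\bbQ$, and $\cH(\bbQ|\bbW)=\int\rho\log\rho\,d\mu=H$. By F\"ollmer's bound (Lemma \ref{lem:drift}), we can write $D=1+\int_0^\cdot h_s\cdot dW_s$, and with $u:=h/D$,
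\begin{equation}\label{eqn:energy}
B:=W-\int_0^\cdot u_s\,ds\ \text{ is a $(\cG_t)$-Brownian motion under $\bbQ$,}\qquad\bbE^\bbQ\int_0^1|u_s|^2\,ds\le2H.
\end{equation}
On the basis $(\cW^n,(\cG_t),\bbQ)$, let $Y$ solve \eqref{eqn:sde} driven by $B$, so that $Y$ has law $\mu$. Under $\bbQ$,
\begin{equation}\label{eqn:XY}
\begin{aligned}
X&=\int_0^\cdot\big(b(s,X)+\sigma(s,X)u_s\big)\,ds+\int_0^\cdot\sigma(s,X)\,dB_s,\\
Y&=\int_0^\cdot b(s,Y)\,ds+\int_0^\cdot\sigma(s,Y)\,dB_s.
\end{aligned}
\end{equation}

\smallskip\noindent\emph{Step 2: bicausality.}
By Lemma \ref{lem:restart}, $Y$ is immersed under $\bbQ$ and $X$ is immersed under $\bbW$. By Lemma \ref{lem:tilt}, $X$ is also immersed under $\bbQ$. So, by Remark \ref{rmk:bicausal}, the law of $(X,Y)$ under $\bbQ$ is a bicausal coupling of $\bbP$ and $\mu$.

\smallskip\noindent\emph{Step 3: the decompositions.}
The drift of $Y$ in \eqref{eqn:XY} is adapted to the own filtration of $Y$. The same is true for $X$. Indeed, by \eqref{eqn:density}, $D$ is adapted to the own filtration of $X$ under $\bbW$. So is the covariation $[X,D]=\int_0^\cdot\sigma(s,X)h_s\,ds$, being a limit in probability of sums of products of increments of $X$ and $D$. The claim follows because, $\bbQ$-a.s.,
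\[
\int_0^t\sigma(s,X)u_s\,ds=\int_0^tD_s^{-1}\,d[X,D]_s.
\]
Consequently, the two stochastic integrals in \eqref{eqn:XY} are adapted to the own filtrations of $X$ and $Y$ respectively. They are square-integrable $(\cG_t)$-martingales under $\bbQ$, hence martingales in these smaller filtrations by the tower property. Thus, \eqref{eqn:XY} displays the decompositions $X=V^\bbP(X)+M^\bbP(X)$ and $Y=V^\mu(Y)+M^\mu(Y)$.

Both martingale parts have absolutely continuous brackets with trace at most $n\nsig^2$. Apply \eqref{eqn:apriori} to $X$ with $w=\int_0^\cdot\sigma(s,X)(u_s\,ds+dB_s)$, and to $Y$ with $w=\int_0^\cdot\sigma(s,Y)\,dB_s$. In both cases, $|w|_\infty\in L^2(\bbQ)$ by \eqref{eqn:energy} and Doob's inequality. Using \eqref{eqn:energy} once more for the term $\sigma(s,X)u_s$, we find that both drifts have total variation in $L^2(\bbQ)$. Hence, $\bbP,\mu\in\SM_2(\cW^n)$.

\smallskip\noindent\emph{Step 4: the cost.}
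Put $\alpha_s:=b(s,X)-b(s,Y)+\sigma(s,X)u_s$, $\gamma_s:=\sigma(s,X)-\sigma(s,Y)$ and
\[
\varphi(t):=\bbE^\bbQ\Big[\Big(\int_0^t|\alpha_s|\,ds\Big)^2+\int_0^t|\gamma_s|^2\,ds\Big].
\]
By Steps 2 and 3, $\AW_{sm}^2(\bbP,\mu)\le\varphi(1)<\infty$. Since $X-Y=\int_0^\cdot\alpha_s\,ds+\int_0^\cdot\gamma_s\,dB_s$, the inequalities of Minkowski and Doob, together with $(x+2y)^2\le5(x^2+y^2)$, give $\bbE^\bbQ|X-Y|_{[0,t]}^2\le5\varphi(t)$. On the other hand, $|\alpha_s|\le\nsig|u_s|+K|X-Y|_{[0,s]}$ and $|\gamma_s|\le K|X-Y|_{[0,s]}$. Therefore, by Cauchy--Schwarz and \eqref{eqn:energy},
\begin{equation}\label{eqn:gronwall}
\begin{aligned}
\varphi(t)&\le2\nsig^2\,\bbE^\bbQ\int_0^1|u_s|^2\,ds+3K^2\int_0^t\bbE^\bbQ|X-Y|_{[0,s]}^2\,ds\\
&\le4\nsig^2H+15K^2\int_0^t\varphi(s)\,ds,
\end{aligned}
\end{equation}
and Gronwall's inequality yields \eqref{eqn:main}.
\end{proof}

\begin{rmk}
If we use $(x+y)^2\le(1+K)x^2+(1+K^{-1})y^2$ in \eqref{eqn:gronwall} instead of $(x+y)^2\le2x^2+2y^2$, we obtain \eqref{eqn:main} with the constant $2(1+K)e^{5K+10K^2}\nsig^2$. Its limit $2\nsig^2$ as $K\downarrow0$ is optimal. Indeed, if $\bbP$ is the law of Brownian motion with a constant drift of length one, then $\cH(\bbP|\bbW)=1/2$ and $\AW_{sm}^2(\bbP,\bbW)=1$.
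\end{rmk}

\appendix
\section{F\"ollmer's drift}\label{appendix:drift}

Let $W$, $\bbW$ and $(\cG_t)$ be as in Step 1. We use two textbook results from \citet[Sections V.3 and VIII.1]{RY}.
\begin{enumerate}
\item (It\^o) Every $(\cG_t)$-martingale $D$ under $\bbW$ has a version $D=\bbE^\bbW D_0+\int_0^\cdot h_s\cdot dW_s$, with $h$ predictable and $\int_0^1|h_s|^2\,ds<\infty$ a.s.
\item (Girsanov) Suppose that $\bbQ\ll\bbW$ has a continuous density process $D$. Then $\min_tD_t>0$ $\bbQ$-a.s., and $W-\int_0^\cdot D_s^{-1}\,d[W,D]_s$ is a $(\cG_t)$-Brownian motion under $\bbQ$. Stochastic integrals and covariations computed under $\bbW$ are versions of those computed under $\bbQ$.
\end{enumerate}

\begin{lem}[\citealp{Fol86}]\label{lem:drift}
Let $\cH(\bbQ|\bbW)<\infty$, and write the density process of $\bbQ$ as $D=1+\int_0^\cdot h_s\cdot dW_s$. Put $u:=h/D$, with $u:=0$ where $D=0$. Then $B:=W-\int_0^\cdot u_s\,ds$ is a $(\cG_t)$-Brownian motion under $\bbQ$, and $\bbE^\bbQ\int_0^1|u_s|^2\,ds\le2\cH(\bbQ|\bbW)$.
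\end{lem}

\begin{proof}
The two results above give the representation of $D$ and the claim about $B$, and show that $\int_0^1|u_s|^2\,ds<\infty$ $\bbQ$-a.s. By It\^o's formula under $\bbQ$,
\[
\log D_t=\int_0^tu_s\cdot dB_s+\frac12\int_0^t|u_s|^2\,ds.
\]
Let $\tau_k:=1\wedge\inf\{t:\int_0^t|u_s|^2\,ds\ge k\}$. The stochastic integral stopped at $\tau_k$ has mean zero under $\bbQ$. Since $D_{\tau_k}=\bbE^\bbW(D_1\,|\,\cG_{\tau_k})$, Jensen's inequality for $x\log x$ gives
\[
\frac12\,\bbE^\bbQ\int_0^{\tau_k}|u_s|^2\,ds=\bbE^\bbQ\log D_{\tau_k}=\bbE^\bbW(D_{\tau_k}\log D_{\tau_k})\le\bbE^\bbW(D_1\log D_1)=\cH(\bbQ|\bbW).
\]
As $\tau_k\uparrow1$ $\bbQ$-a.s., monotone convergence completes the proof.
\end{proof}

\end{document}
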